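\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Exact Avalanche Statistics in Cracking Piles of Ductile Grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slanina's model of a cracking granular pile is solved, from the first crack to the last, for weak disorder and very ductile grains. The solution applies to large square or wide piles of width $L$ and height $H$, when the ductility $\alpha$ keeps $\alpha^H$ above $2/3$ and the randomness $\beta$ keeps $\beta^2\log L$ small. Each avalanche cracks a layer of complete rows, and the layers follow one another from the bottom upwards. The force is constant up to $O(\beta\sqrt{\log L})$. Measured in rows, the sizes of the large avalanches are asymptotically the cycle lengths of a random permutation. They obey a power law with exponent exactly $\tau=1$. The value $\tau\simeq2.4$, found numerically at other parameter values, is therefore not universal.
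\end{abstract}

\maketitle

\section{Introduction}

A granular packing carries an external load unevenly. The simplest description of this fact is the scalar model of Liu {\it et al.} \cite{liu,coppersmith}, in which each grain divides its load at random between the grains below it. Much is known about the resulting stress field, including its slow, algebraic relaxation with depth \cite{snoeijer}.

Less is known when the grains can break. Slanina \cite{slanina} added a cracking rule to the scalar model and simulated it. He found that the damage moves towards the bottom of the pile as the grains become more ductile, and that the force stays nearly constant during much of the process. His main result was a power law for the avalanche sizes. Its exponent, $\tau=2.4\pm0.1$, was the same for all parameters studied, apart from the case of maximal randomness. The origin of the power law was left open, and we know of no later analytical treatment of the model.

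Exact avalanche exponents are available in related models with a simpler redistribution of load. The fiber bundle with equal load sharing has exponent $5/2$ \cite{hemmer}. Hidalgo {\it et al.} \cite{hidalgo} treated a compressed packing as a bundle of force chains and derived the exponent $1$ for its restructuring events. For a single particle driven through a random landscape, the avalanches are the intervals between records of the pinning force \cite{ledoussal,schimmenti}, and records also govern a toy model of an extended system \cite{kaspar}. The idea of describing avalanches by records is taken from these works.

Here we prove that the two-dimensional cracking model, with its rules and initial state unchanged, reduces to a record process when the disorder is weak and the grains are very ductile. Two facts have to be established. First, a crack launches a diagonal front which reaches every intact row below it, so that the outcome of an avalanche can be found without following its interior. Second, the largest stresses in successive rows have the record statistics of independent variables, although the rows are correlated. Together they give the morphology, the force and the exact exponent. The parameters in our theorem depend on the size of the pile, and the limit of infinite size at fixed $\alpha<1$ and $\beta>0$ is not covered.

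Section II recalls the model. Section III states and proves the results, and Sec.~IV discusses their meaning and their limits.

\section{Description of the model}

The grains form a tilted square lattice with $H$ rows of $L\ge3$ grains, periodic in the horizontal direction. We label a grain by its row $i$, counted from the top, and by the diagonal $d\in\mathbb Z_L$ on which it lies, the diagonals descending to the right. The grain $a=(i,d)$ rests on its two {\it children}, $a^-=(i+1,d-1)$ and $a^+=(i+1,d)$, and is called their {\it parent}. It passes a fraction $Q_a$ of its stress to $a^-$ and the remainder to $a^+$. In these coordinates the stress rule of Ref.~\cite{slanina} reads
\begin{equation}
w(i+1,d)=(1-Q_{i,d})\,w(i,d)+Q_{i,d+1}\,w(i,d+1).
\label{rule}
\end{equation}
The pile has $L$ vertical columns, each containing one grain of every row. The top grain of column $k$ carries the external force $f_k$. We write $F$ for the force per column.

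A cracked grain yields its load to an intact neighbor whenever it has one:
\begin{equation}
Q_a=\begin{cases}
q_a&\text{if both children are intact,}\\
1&\text{if only $a^+$ is cracked,}\\
0&\text{if only $a^-$ is cracked,}\\
q'_a&\text{if both are cracked.}
\end{cases}
\end{equation}
All $q_a$ and $q'_a$ are independent and uniform on $(p,1-p)$, where $p=(1-\beta)/2$. In Ref.~\cite{slanina} the value $q'_a$ is drawn when it is needed; drawing it in advance gives the same process. Each crack in column $k$ multiplies $f_k$ by the ductility $\alpha\le1$.

At the start all grains are intact and all $f_k$ are equal. The force is raised until an intact grain, the {\it seed}, reaches stress $1$ and cracks. The avalanche then proceeds in {\it sweeps}. In each sweep the stresses are recomputed, and all intact grains with stress at least $1$ crack. When there are none, the avalanche is over and the force is raised again. We denote by $s_t$ the number of grains cracked in the $t$-th avalanche, and by $F_t$ the force at which it starts.

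We shall use three kinds of auxiliary solutions of (\ref{rule}).
\begin{itemize}
\item The field $u$ has $Q=q$ and equals $1$ in the top row. It is the stress in the intact pile under unit force.
\item The field $u^{(b)}$ has $Q=q$ and is restarted from the value $1$ in row $b$. Thus $u^{(1)}=u$.
\item The field $v_I$ equals $1$ in the top row, has $Q=q$ in rows $i<I-1$, and has $Q=q'$ in the other rows. It has the same law as $u$.
\end{itemize}

Let $M_i=\max_d u(i,d)$. Below the top row, the values of $u$ are distinct nonconstant polynomials in the $q$'s, so almost surely no two are equal. Every row sums to $L$, hence $M_i>M_1=1$ for $i\ge2$. Row $i$ is a {\it record row} if $M_i>M_j$ for all $j<i$. We list the record rows from the bottom, as $J_1>J_2>\dots>J_T=1$, and put $J_0=H+1$. Then $J_t$ contains the largest value of $u$ above row $J_{t-1}$.

\section{Analytical results}

We consider the limit $H\to\infty$ with
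\begin{equation}
H\le L\le H^A,\qquad \alpha^H\ge\theta,\qquad 0<\beta^2\log L\le c_0,
\label{regime}
\end{equation}
where $A\ge1$ and $\theta\in(2/3,1]$ are fixed. ``With high probability'' means with probability tending to $1$. The letters $c$ and $C$ denote positive constants independent of $L,H,\alpha,\beta$.

\begin{theorem}
There is $c_0=c_0(\theta)>0$ such that the following holds in the limit (\ref{regime}), for every fixed $a\in(0,1)$.

(i) With high probability, for every $t=1,\dots,T$, the $t$-th avalanche cracks exactly the rows $J_t,\dots,J_{t-1}-1$. Thus $s_t=L(J_{t-1}-J_t)$.

(ii) With high probability, $F_t=1/M_{J_t}$ and $1-C\beta\sqrt{\log L}\le F_t\le1$ for every $t$.

(iii) Let $N(s,s')$ be the number of avalanches with size in $(s,s']$. If $s\ge LH^a$ and $s=o(LH)$, then for fixed $\lambda>1$ the variable $N(s,\lambda s)$ converges in law to a Poisson variable of mean $\log\lambda$. For $a<a'\le1$,
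\begin{equation}
\frac{N(LH^a,LH^{a'})}{\log H}\to a'-a\quad\text{in probability.}
\label{count}
\end{equation}

(iv) List in order of occurrence the avalanches larger than $LH^a$. Their sizes divided by $LH$ converge, in finite-dimensional distributions, to
\[
\zeta_1,\quad(1-\zeta_1)\zeta_2,\quad(1-\zeta_1)(1-\zeta_2)\zeta_3,\quad\dots,
\]
where the $\zeta_j$ are independent and uniform on $(0,1)$.
\end{theorem}

We treat the morphology first, then the force, and finally the distribution of sizes.

\medskip
{\it Morphology.} The shape of an avalanche follows from a deterministic argument, valid in a finite pile.

\begin{lemma}\label{layer}
There is an absolute constant $C_1$ with the following property. Assume that $u$ and all $v_I$ take values in $[1-\epsilon,1+\epsilon]$, where $\epsilon<1$, and put $\rho=(1-\epsilon)/(1+\epsilon)$. Suppose that the rows $i\ge J$ are completely cracked, the other rows are intact, $3\le J\le H+1$, and all $f_k$ are equal. Let $I$ be the row containing the largest value of $u$ above row $J$, and let $h=J-I$. If
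\begin{equation}
\alpha^h\rho(1+p)>1,\qquad \alpha\rho\,p(1+p)^2>1,\qquad L\ge h+\frac{C_1h}{\log(h+1)},
\label{cond}
\end{equation}
then the next avalanche starts at $F=1/M_I$, cracks exactly the rows $I,\dots,J-1$, and leaves all $f_k$ equal.
\end{lemma}

\begin{proof}
Before the avalanche, the stress above row $J$ is $Fu$. The seed therefore cracks at $F=1/M_I$, and we may label it $(I,0)$. Put $r=\alpha^h\rho$. The conditions (\ref{cond}) imply $r>2/3$ and $p>0.46$.

{\it Step 1: the region which can be reached.} Count the cracking of the seed as sweep $0$, and define, with $d$ taken modulo $L$,
\[
\Lambda_n=\{(I+j,d):\ 0\le j<h,\ -n-j\le d\le n\}.
\]
We claim that after sweep $n$ all new cracks lie in $\Lambda_n$. Suppose this is true for $n$. Only parents of grains in $\Lambda_n$ have an altered $Q$. Their children lie in $\Lambda_{n+1}$, and so do all further descendants above row $J$. Also, each column has at most $h$ new cracks, so $\alpha^hF\le f_k\le F$. Every grain above row $J$ and outside $\Lambda_{n+1}$ therefore satisfies
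\begin{equation}
r\le\alpha^hFu\le w\le Fu<1.
\label{outside}
\end{equation}
It does not crack in sweep $n+1$, which proves the claim. In particular, nothing cracks above row $I$.

{\it Step 2: the diagonal front.} Let $m_n$ be the largest $m\le h$ such that $(I,n),\dots,(I+m-1,n)$ are all cracked after sweep $n$. Thus $m_0=1$. Suppose that
\begin{equation}
L\ge h+2n+2.
\label{nowrap}
\end{equation}
By Step 1, the diagonals $n+1$ and $n+2$ are then intact above row $J$. Moreover, (\ref{outside}) applies to $(I-1,n+1)$ and to $(I+j-1,n+2)$ for $0\le j<h$.

Write $w_j=w(I+j,n+1)$. The right parent of this grain has two intact children, so it contributes at least $pr$. The left parent contributes all of $w_{j-1}$ if $(I+j,n)$ is cracked, and at least $pw_{j-1}$ otherwise. With $m=m_n$ we obtain
\begin{equation}
w_{-1}\ge r,\qquad
w_j\ge\begin{cases}w_{j-1}+pr,&0\le j<m,\\ p\,w_{j-1}+pr,&m\le j<h.\end{cases}
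\end{equation}
So the load accumulates along the cracked segment and is released below its end. For indices smaller than $h$, this gives
\begin{equation}
w_j\ge r[1+(j+1)p]\quad(0\le j<m),\qquad
w_m\ge rp(2+mp),\qquad
w_{m-1+l}\ge rmp^{\,l+1}\quad(l\ge1).
\label{front}
\end{equation}

For $n=0$ only one grain has cracked, and $r$ can be replaced by $\alpha\rho$. The lower bounds on $w_0,w_1,w_2$ are then $\alpha\rho$ times $1+p$, $p(2+p)$ and $p(1+p)^2$. The last is the smallest, and it exceeds $1$ by (\ref{cond}). Hence $m_1\ge\min(h,3)$.

Now let $m\ge3$. The first bound in (\ref{front}) exceeds $1$. So does the second, because $p(2+3p)\ge1+p$ for $p>0.46$. The third exceeds $m4^{-l-1}$. Consequently
\begin{equation}
m_{n+1}\ge\min\bigl\{h,\ m_n+\max(1,\lfloor\log_4m_n\rfloor-1)\bigr\}.
\end{equation}
This recursion reaches $\sqrt h$ within $\sqrt h$ sweeps, and then gains at least $c\log(h+1)$ per sweep. It reaches $h$ within $Ch/\log(h+1)$ sweeps. For a suitable $C_1$, (\ref{nowrap}) holds throughout that time. Each of the rows $I,\dots,J-1$ therefore acquires a crack.

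{\it Step 3: completion of the rows.} Consider the state at the end of the avalanche. We show by induction on $i=I,\dots,J-1$ that row $i$ is completely cracked. If this holds for the rows $I,\dots,i-1$, then the stresses in row $i-1$ are computed with the same $Q$'s as $v_I$. They are at least $\alpha^hFv_I\ge r$.

Row $i$ contains a crack. If it also contained an intact grain, some intact grain would be adjacent to a cracked one. That grain would receive the whole stress of one parent and at least the fraction $p$ from the other. Its stress would be at least $r(1+p)>1$, which is impossible once the avalanche has ended.

Every column has thus gained exactly $h$ cracks, and the $f_k$ are equal again.
\end{proof}

{\it Force.} We next bound the fluctuations of $u$. This controls the force, and it also shows that the stress forgets distant rows. Martingale expansions of the kind used below are standard for the closely related random average process \cite{ferrari}. For later convenience we extend the auxiliary fields down to row $2H$.

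\begin{lemma}\label{conc}
There is an absolute constant $C_0$ such that, if $\epsilon=C_0\beta\sqrt{\log L}\le1/2$ and $H\le L$, the following event $G$ has probability at least $1-L^{-5}$: for all $1\le b\le i\le2H$ and all $d$,
\begin{equation}
|u^{(b)}(i,d)-1|\le\epsilon,\qquad
|u(i,d)-u^{(b)}(i,d)|\le\epsilon\,(i-b+1)^{-1/4}.
\label{good}
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=q-1/2$. Let $P_t$ be the binomial law with parameters $t$ and $1/2$, reduced modulo $L$, and let $K_t(x)=P_t(x-1)-P_t(x)$. Iteration of (\ref{rule}) gives
\begin{equation}
u^{(b)}(i,d)-1=\sum_{j=b}^{i-1}\sum_xK_{i-1-j}(x-d)\,\xi_{j,x}\,u^{(b)}(j,x).
\label{duhamel}
\end{equation}
By Parseval's identity,
\begin{equation}
\sum_xK_t(x)^2=\frac4L\sum_{l=0}^{L-1}\sin^2\frac{\pi l}L\,\cos^{2t}\frac{\pi l}L\le C(t+1)^{-3/2}.
\label{parseval}
\end{equation}
On the right of (\ref{duhamel}), replace $u^{(b)}(j,x)$ by zero whenever it exceeds $2$. Ordered by rows, the terms are martingale differences. They have deterministic bounds whose squares sum to at most $C\beta^2$. By the Azuma--Hoeffding inequality, the truncated sum exceeds $\epsilon$ in modulus with probability at most $2\exp(-c\epsilon^2/\beta^2)$. If none of the truncated sums does so, induction on $i$ shows that the truncation never acts. This gives the first bound.

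For the second, put $e=u-u^{(b)}$ and $m=i-b$. Subtracting two instances of (\ref{duhamel}),
\[
e(i,d)=\sum_{j<b}\sum_xK_{i-1-j}(x-d)\,\xi_{j,x}u(j,x)+\sum_{j=b}^{i-1}\sum_xK_{i-1-j}(x-d)\,\xi_{j,x}e(j,x).
\]
Truncate $u$ at $2$ and $|e(j,x)|$ at $(j-b+1)^{-1/4}$. By (\ref{parseval}), the squared bounds now sum to at most
\[
C\beta^2\Bigl[\sum_{t\ge m}(t+1)^{-3/2}+\sum_{l=1}^m(m-l+1)^{-3/2}l^{-1/2}\Bigr]\le C\beta^2(m+1)^{-1/2}.
\]
The same inequality and the same induction apply. There are at most $8L^3$ sums altogether, so a union bound completes the proof when $C_0$ is large enough.
\end{proof}

From now on $\epsilon$ has this value, and $c_0$ is small enough that $\epsilon\le1/2$. Since $\beta\to0$ in the limit (\ref{regime}), we may also assume $p\ge1/4$.

\medskip
{\it Distribution of avalanche sizes.} Lemma \ref{conc} lets us replace the stresses in distant rows by independent ones, with a small error. To see that this error does not change the records, we must exclude near ties between maxima.

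\begin{lemma}\label{anti}
Fix $\sigma\in(0,1)$ and an integer $R\ge1+(A+1)/\sigma$. Let $X$ be the maximum of any nonempty deterministic family of the variables $u^{(b)}(i,d)$ with $b+R\le i\le2H$. For large $H$ and every $y$,
\begin{equation}
\Prob\bigl(|X-y|\le\beta H^{-2\sigma}\bigr)\le CH^{-\sigma},
\end{equation}
where $C$ depends only on $R$.
\end{lemma}

\begin{proof}
Each member of the family is affine in each single $q_a$, so $X$ is convex and piecewise affine in $q_a$. Almost surely all derivatives $X_a=\partial X/\partial q_a$ exist. They then equal the derivatives of a member $u^{(b)}(g)$, $g=(i,d)$, which attains the maximum.

Let $\phi(a)$ be the fraction of a load placed on $a$ which reaches $g$. For $a$ in the rows $b,\dots,i-1$,
\[
\phi(a)=q_a\phi(a^-)+(1-q_a)\phi(a^+),\qquad
X_a=u^{(b)}(a)\,[\phi(a^-)-\phi(a^+)],
\]
and the other $X_a$ vanish. The row sum of $u^{(b)}\phi^2$ increases from row $j$ to row $j+1$ by
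\[
\sum_{a\text{ in row }j}u^{(b)}(a)\,q_a(1-q_a)\,[\phi(a^-)-\phi(a^+)]^2,
\]
and in row $i$ it equals $u^{(b)}(g)$. Summing over $j$, we find
\begin{equation}
\sum_aX_a^2\le\frac4{p(1-p)}\le22\quad\text{on }G.
\label{energy}
\end{equation}

Some derivatives are bounded away from zero. For $a=(i-j,d)$ with $1\le j\le R<L$, we have $\phi(a^-)=0$ and $\phi(a^+)\ge p^{j-1}$. On $G$, these $R$ grains satisfy $X_a\le-c_1$, where $c_1=4^{-R}/2$.

Put $\Delta=H^{-\sigma}$. The probability that some $R$ consecutive grains of a diagonal all have $q_a<p+\beta\Delta$ is at most $2LH\Delta^R\le2\Delta$. Apart from this event and $G^c$, the event $|X-y|\le\beta\Delta^2$ is therefore covered by the events
\[
E_a=\{|X-y|\le\beta\Delta^2,\ X_a\le-c_1,\ q_a\ge p+\beta\Delta\}.
\]
Fix all variables except $q_a$. The values of $q_a$ belonging to $E_a$ have total length at most $2\beta\Delta^2/c_1$. If there are any, convexity gives $X_a\le-c_1$ almost everywhere on $(p,p+\beta\Delta)$. Hence
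\[
\Prob(E_a)\le\frac{2\Delta}{c_1}\,\Prob(X_a\le-c_1).
\]
By (\ref{energy}), $\sum_a\Prob(X_a\le-c_1)\le22c_1^{-2}+2LH\,\Prob(G^c)\le C$. Summation over $a$ proves the lemma.
\end{proof}

\begin{lemma}\label{records}
Fix $\gamma\in(0,1)$. The pile can be coupled to independent uniform variables $U_1,\dots,U_H$ so that, with high probability, every record row is within $H^\gamma$ of a record time of $(U_i)$, and every record time is within $H^\gamma$ of a record row.
\end{lemma}

\begin{proof}
Let $B=\lfloor H^{\gamma/2}\rfloor$. Divide the rows into {\it blocks} of $B$ rows, and the blocks into {\it groups} of $B$ blocks. Complete the last group with auxiliary rows.

Let $W_j$ be the maximum of $u$ over block $j$. For $j\ge2$, let $V_j$ be the maximum over block $j$ of the field restarted in the first row of block $j-1$. On $G$,
\begin{equation}
|W_j-V_j|\le\eta:=\epsilon B^{-1/4}.
\label{approx}
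\end{equation}
Let $Z_m$ be the largest $V_j$ in group $m$, the first block of the group being omitted. The variable $V_j$ depends only on the $q$'s in blocks $j-1$ and $j$. Thus each of the three sequences $(V_2,V_4,\dots)$, $(V_3,V_5,\dots)$ and $(Z_1,Z_2,\dots)$ is independent and identically distributed, with an atomless law. For $\sigma=\gamma/20$ and large $H$ we have $2\eta\le\beta H^{-2\sigma}$ and $B\ge R$, so Lemma \ref{anti} applies.

{\it Step 1: there are no near ties.} Take any of the three sequences. Let $D_n$ be the event that the two largest of its first $n$ terms differ by at most $2\eta$. Split these terms into two halves, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By exchangeability, given $D_n$, the two largest lie in different halves with probability at least $1/2$. The maxima of the halves are independent, so Lemma \ref{anti} gives $\Prob(D_n)\le CH^{-\sigma}$.

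If $n$ is the first index for which $D_n$ occurs, the $n$-th term is one of the two largest. This has probability at most $(2/n)\Prob(D_n)$. Summing over $n$, some $D_n$ occurs with probability $O(H^{-\sigma}\log H)$. Otherwise every term differs from the maximum of the preceding terms by more than $2\eta$.

{\it Step 2: the omitted blocks of groups $m\ge2$.} Let $j$ be the first block of such a group. The position of $V_j$ in its even or odd sequence is at least $(m-1)B/2$. It is a record of that sequence with probability at most $2/[(m-1)B]$, and these probabilities sum to $O(B^{-1}\log H)$. With high probability, then, each such $V_j$ is smaller than an earlier $V_{j'}$, and by Step 1 it is smaller by more than $2\eta$. By (\ref{approx}), none of these blocks contains a record row.

{\it Step 3: the top block.} We show that $W_1\le Z_1+\eta$ with high probability. Let $W'$ be the maximum of $u^{(B+1)}$ over block $2$, attained at $g$. It has the same law as $W_1$. The ratio $Y=u(g)/W'$ is a weighted average of the values $u(B+1,d)$. The weights and $W'$ depend only on the $q$'s in rows $i\ge B+1$.

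Condition on these $q$'s and on the independent event $\{\max_du(B+1,d)\le1+\epsilon\}$. That event has probability at least $1/2$ and is invariant under rotations of the cylinder. Since the row sums to $L$, each $u(B+1,d)$ still has conditional mean $1$. So $Y$ has conditional mean $1$ and is at most $1+\epsilon$. It follows that $Y\ge1-\eta/2$ with conditional probability at least $\eta/(2\epsilon+\eta)\ge B^{-1/4}/3$. As $V_2\ge u(g)=YW'$, we get
\[
\Prob(V_2\ge y-\eta)\ge\tfrac16B^{-1/4}S(y)\quad\text{for }0\le y\le2,\qquad S(y):=\Prob(W_1\ge y).
\]
The first group contains at least $B/3$ of the variables $V_3,V_5,\dots$, which are independent copies of $V_2$ and are independent of $W_1$. The variable $S(W_1)$ is uniform. Hence
\[
\Prob(Z_1<W_1-\eta,\ W_1\le2)\le\int_0^1e^{-B^{3/4}x/18}\,dx\le18B^{-3/4}.
\]
On $G$ we do have $W_1\le2$.

{\it Step 4: the coupling.} On the events just described, the maximum of $u$ over the first $m$ groups is within $\eta$ of $\max_{l\le m}Z_l$, for every $m$. By Step 1, group $m$ therefore contains a record row if and only if $Z_m$ is a record of $(Z_l)$.

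The law of the record times of independent variables with a common atomless distribution does not depend on that distribution. We can thus choose uniform variables $U_i$, one for each row, whose group maxima have the same record times as $(Z_l)$. The last group is a record with probability at most $B^2/H$, so the auxiliary rows may be discarded. The record rows and the record times of $(U_i)$ then occupy the same groups, each of which has $B^2\le H^\gamma$ rows.
\end{proof}

\begin{proof}[Proof of the Theorem]
Choose $c_0$ so small that $\rho$ stays above a constant larger than $\max\{2/(3\theta),\,8/9\}$. In the limit (\ref{regime}) we have $\alpha\to1$ and $p\to1/2$. The first two conditions in (\ref{cond}) therefore hold for all $h\le H$ once $H$ is large. By Lemma \ref{conc} and a union bound over $I$, the fields $u$ and $v_I$ all lie in $[1-\epsilon,1+\epsilon]$ with high probability.

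The last record time of $(U_i)$ is uniform on $\{1,\dots,H\}$. By Lemma \ref{records}, $J_1/H$ is asymptotically uniform on $(0,1)$. For any $\delta>0$, all gaps $J_{t-1}-J_t$ are thus at most $(1-\delta)H$ with probability at least $1-2\delta-o(1)$. Since $L\ge H$ and $\delta$ is arbitrary, the third condition in (\ref{cond}) holds for all gaps with high probability.

We can now apply Lemma \ref{layer} repeatedly, until only the top row is left. That row cracks as a whole at $F=1$. This proves (i) and (ii).

For the sizes, append $H+1$ to the record times of $(U_i)$. By Feller's classical correspondence, the gaps in this set are distributed as the cycle lengths of a uniform random permutation of $H$ objects \cite{abt,godreche}. The number $N_K$ of cycles with length in a set $K$ has the factorial moments \cite{abt}
\begin{equation}
\E\bigl[N_K(N_K-1)\cdots(N_K-n+1)\bigr]=\sum_{\substack{l_1,\dots,l_n\in K\\ l_1+\dots+l_n\le H}}\frac1{l_1\cdots l_n}.
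\label{cycles}
\end{equation}
For $K=(l,\lambda l]$, with $l\to\infty$ and $l=o(H)$, they tend to $(\log\lambda)^n$. This gives the Poisson limit. For $K=(H^a,H^{a'}]$ the mean is $(a'-a)\log H+o(1)$, and the variance is at most the mean. This gives the analogue of (\ref{count}).

Use Lemma \ref{records} with $\gamma<a$. A gap longer than $4H^\gamma$ in either set corresponds to exactly one gap in the other, in the same order, and the lengths differ by at most $2H^\gamma$. By (\ref{cycles}), the expected number of cycle lengths within $2H^\gamma$ of an endpoint of $K$ tends to zero. Both limits therefore carry over to the avalanches, which proves (iii).

Finally, given the record times of $(U_i)$ from some record time $J>1$ onwards, the preceding one is uniform on $\{1,\dots,J-1\}$. The gaps read from the bottom and divided by $H$ thus converge to the sequence in (iv). The same correspondence transfers this limit to the avalanches.
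\end{proof}

According to (iii), equal intervals of $\log s$ contain asymptotically equal numbers of avalanches. The number of avalanches per unit size is therefore $s^{-\tau}$, for $LH^a\le s\ll LH$ and arbitrarily small $a>0$, with
\begin{equation}
\tau=1 .
\end{equation}

\section{Conclusions}

For weak disorder and very ductile grains, the whole cracking process can be read off from the stress field of the intact pile. The most loaded grain cracks its own row and every row below it. The same then happens in the part of the pile which remains. This proves, in the regime (\ref{regime}), that ductile grains crack from the bottom and that the force is nearly constant, two features seen in the simulations of Ref.~\cite{slanina}. Here the force is nearly constant at all values of the fraction of cracked grains.

The avalanche sizes follow a power law whose exponent and amplitude do not depend on $\alpha$ or $\beta$ within this regime. The exponent is $1$, so the numerical value $2.4$ does not describe the model throughout its parameter range. The origin of the power law is also explicit: each large avalanche removes a uniformly distributed fraction of the intact rows, and this rule contains no scale. The exponent agrees with that of the force-chain model of Ref.~\cite{hidalgo}, although the two models and derivations are different.

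The solution has definite limits. It relies on the simultaneous cracking of all overloaded grains in a sweep, and it does not give the distribution of avalanches of $H^{o(1)}$ rows. The restriction on the disorder is only logarithmic in the size, but the ductility must satisfy $1-\alpha=O(1/H)$. For $H=500$, the condition $\alpha^H>2/3$ means $\alpha\gtrsim0.9992$. Our result therefore does not contradict the fit made at $\alpha=0.9$. For such grains, unloading can stop an avalanche before its rows are complete, and the partly cracked rows then affect later avalanches. Whether an asymptotic power law exists in that case remains open.

\end{document}
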